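\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CK}{\mathcal{K}}
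\newcommand{\sM}{\mathsf{M}}
\newcommand{\Asp}{\mathscr{A}^{\mathrm{split}}}
\newcommand{\wmod}{\text{-}\mathrm{wmod}_\omega}
\newcommand{\Wmod}{\text{-}\mathrm{Wmod}_\omega}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}

\title[Indecomposable weight modules over TGWAs]{Indecomposable weight modules and split Grothendieck rings for towers of twisted generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the representation type of the category of weight modules over a twisted generalized Weyl algebra of any rank, on any orbit containing a break. Either the category is wild, or it is a full subcategory of a category of rank one and its indecomposable objects are strings and bands. A graph attached to the orbit decides which case occurs. In the second case the embedding respects tensor products. We then give generators and relations for the entire split Grothendieck ring of a rank one tower on a finite orbit. The cylinder and torus orbits considered by Hartwig and Rosso turn out to be wild, and for the cylinder the split Grothendieck ring contains the multiplication table of the representations of a free group on two generators.
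\end{abstract}
\maketitle

\section{Introduction}

The generalized Weyl algebras (GWAs) of Bavula \cite{Bav} were extended by Mazorchuk and Turowska \cite{MT} to the much larger class of \emph{twisted generalized Weyl algebras (TGWAs)}. A TGWA $A(t)$ of rank $n$ depends on a ring $R$, on $n$ commuting automorphisms of $R$, and on a tuple $t\in R^n$. Its weight modules decompose according to the orbits $\om\simeq\Z^n/H$ in the maximal spectrum of $R$. In rank one, Drozd, Guzner and Ovsienko \cite{DGO} classified the indecomposable weight modules, which are string and band modules. In higher rank the tame cases have been located for Weyl algebras and some other GWAs \cite{BB,BBF}, and for twisted differential operators on projective space \cite{GS}. For TGWAs in general, the work known to us \cite{MT,MPT,H06,H18} concerns simple modules.

Indecomposable modules are needed for the program of Hartwig and Rosso \cite{HR1,HR2}. They multiply a weight module over $A(t)$ with one over $A(t')$ to get a weight module over $A(tt')$, and they ask for the resulting split Grothendieck ring. They computed it in rank one for an infinite orbit \cite{HR1}. For a finite orbit they computed the ordinary Grothendieck ring, but the split ring only for $t=1$, and modulo an ideal when there is a single break \cite{HR2}. In rank two, where the orbit can be a cylinder or a torus, they leave open both the ring and the classification of indecomposable modules. The present paper answers these questions.

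Our main result is Theorem \ref{thm:main}, a tame--wild dichotomy for TGWAs of any rank over a commutative noetherian $\C$-algebra. The zeros of $t$, called breaks, cut the lattice $\Z^n$ into chambers, and the chambers are the vertices of a graph $G$. Suppose that there is at least one break. If $H$ permutes the chambers freely and no vertex of $G$ has valence greater than two, then restriction to a single path or cycle in the orbit is fully faithful. This gives an explicit list of the indecomposable modules. In all other cases the category is wild. The wildness is realized by modules with finite dimensional weight spaces under a mild condition, which holds if $n=2$, if $H$ is cyclic, or if $H$ acts on $R$ through a finite group.

The dichotomy is sharper than one might expect, since nothing of type $D$ or $E$ appears. The reason is Proposition \ref{prop:tree}: if $G$ is a tree, then it is a path. Its proof combines the relations $X_iY_j=Y_jX_i$ with the noetherian property of $R$.

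The remaining results concern tensor products. By Theorem \ref{thm:tower}, one path or cycle serves for a whole finitely generated tower of tame algebras. Thus the finite orbit case of \cite{HR2} governs the tame towers of every rank. Theorem \ref{thm:ring} gives a presentation of its full split Grothendieck ring, for any monoid of parameters, and shows that this ring is reduced. Here we build on Herschend's description of the representation ring of a string algebra \cite{He} and on Kinser's rank functors \cite{Ki}. In contrast, torus orbits are wild, as are cylinder orbits with a break (Corollary \ref{cor:examples}). For the cylinder the multiplication itself is wild, in the sense of Theorem \ref{thm:cylinder}.

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:background} fixes notation and states the known results that we use.
\item Section \ref{sec:graph} defines the chamber graph and proves that it is never a branching tree.
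\item Section \ref{sec:type} contains the proof of Theorem \ref{thm:main} and its extension to towers.
\item Section \ref{sec:ring} computes the split Grothendieck ring.
\item Section \ref{sec:cylinder} treats tensor products on the cylinder.
\end{itemize}

\subsection{Future Directions}
As in \cite{HR1}, we take the scalars $\mu_{ij}$ in the relations $X_iY_j=\mu_{ij}Y_jX_i$ to be $1$. We also work over $\C$. It would be natural to remove both restrictions. For $n\ge3$ there can be chambers that support no module with finite dimensional weight spaces. The category of all weight modules is then wild if there is a break, but we have not determined the type of the subcategory with finite dimensional weight spaces.

\section{Background and Notation}\label{sec:background}

\subsection{Twisted generalized Weyl algebras and split Grothendieck rings}
Throughout, $R$ is a commutative noetherian $\C$-algebra with commuting $\C$-algebra automorphisms $\si_1,\dots,\si_n$. We write $\si^a=\si_1^{a_1}\cdots\si_n^{a_n}$ for $a\in\Z^n$, and $\be_1,\dots,\be_n$ for the standard basis of $\Z^n$. Fix a maximal ideal $\Fm$ with $R/\Fm=\C$. Put $\Fm_a=\si^a(\Fm)$, let $\om=\{\Fm_a\}$ be the orbit, and let $H\subseteq\Z^n$ be the stabilizer of $\Fm$.

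\begin{Definition}[\cite{MT,HR1}]
Let $t=(t_1,\dots,t_n)$ be regular elements of $R$. Adjoin to $R$ generators $X_i,Y_i$ with the relations
\[
X_ir=\si_i(r)X_i,\quad Y_ir=\si_i^{-1}(r)Y_i,\quad Y_iX_i=t_i,\quad X_iY_i=\si_i(t_i),\quad X_iY_j=Y_jX_i\ \ (i\ne j).
\]
The \emph{TGWA} $A(t)$ is the quotient by the ideal of all elements annihilated by some regular element of $R$. The tuple $t$ is \emph{consistent} if $R\to A(t)$ is injective.
\end{Definition}

All our tuples are assumed consistent. Explicit equations for this condition are given in \cite{FH}. The algebra $A=A(t)$ is $\Z^n$-graded, with $\deg X_i=\be_i=-\deg Y_i$. It has an anti-automorphism $*$ that fixes $R$ and exchanges $X_i$ with $Y_i$. Call a monomial in the generators \emph{reduced} if there is no $i$ for which it contains both $X_i$ and $Y_i$.

\begin{Lemma}[cf.\ \cite{H06}]\label{lem:reduced}
Every monomial is an $R$-multiple of a reduced monomial. In particular $A_0=R$.
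\end{Lemma}

\begin{proof}
Among all pairs of letters $X_i,Y_i$ in the monomial, for all $i$, choose a closest one. The word $w$ between them contains no letter of index $i$ and no pair $X_j,Y_j$. Hence its subword $w_X$ of $X$'s commutes letter by letter with its subword $w_Y$ of $Y$'s. Therefore $X_iwY_i=w_YX_iY_iw_X$ and $Y_iwX_i=w_XY_iX_iw_Y$. Now use induction on the length.
\end{proof}

We denote by $A\Wmod$ the category of $A$-modules $V=\bigoplus_{\Fm'\in\om}V_{\Fm'}$, where $V_{\Fm'}=\{v\mid \Fm'v=0\}$. The full subcategory in which all $V_{\Fm'}$ are finite dimensional is $A\wmod$.

\begin{Definition}
A \emph{tower} is a multiplicative monoid $\sM$ of consistent tuples with the following property: for $t,t'\in\sM$, $V\in A(t)\Wmod$ and $V'\in A(t')\Wmod$, the operators $X_i\otimes X_i$ and $Y_i\otimes Y_i$ make $V\otimes_RV'$ an $A(tt')$-module. The \emph{split Grothendieck ring} of the tower is
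\[
\Asp(\om,\sM)=\bigoplus_{t\in\sM}\C\otimes_\Z K_0^{\mathrm{split}}\big(A(t)\wmod\big),\qquad [V][V']=[V\otimes_RV'].
\]
\end{Definition}

The required property holds whenever $A(t)\otimes_RA(t')$ has no $R$-torsion, by the proof of \cite[Thm.~3.3]{HR1}. In particular it is automatic if $n=1$ or if $R$ is a Dedekind domain.

\subsection{Weight modules in rank one}
A graph called a \emph{path} may be finite, or infinite in one or both directions. A \emph{cycle} may have one or two vertices.

\begin{Definition}
Let $\Delta$ be a path or a cycle, and let $\tau$ be a complex valued function on its edges. An object of $\CS(\Delta,\tau)$ consists of a vector space at each vertex and, along each edge $e$, a forward map $X$ and a backward map $Y$ with $XY=\tau(e)$ and $YX=\tau(e)$.
\end{Definition}

For $n=1$ the category $A\Wmod$ has this form, with $\Delta=\om$. After rescaling $Y$ we may assume that $\tau$ takes the values $0$ and $1$. Let $\Delta=\Z/p$, with the edge $k$ joining $k$ to $k+1$. For $B\subseteq\Z/p$, let $\CS_B$ be the category of finite dimensional objects when $\tau=0$ on $B$ and $\tau=1$ elsewhere. We identify $B$ with its preimage in $\Z$.

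\begin{Definition}
A \emph{word} $w$ consists of a set $I_w$, which is a nonempty finite interval in $\Z$ or all of $\Z$, and a letter $w_k\in\{1,x,y\}$ on each edge $k$ of $I_w$. Let $S_w$ be its stabilizer under translation by $p\Z$. If $I_w=\Z$, we require $S_w=r(w)p\Z$ with $r(w)\geq1$, and call $w$ \emph{periodic}. We call $w$ a \emph{$B$-word} if $w_k\ne1$ exactly for the edges $k\in B$, and if, in the finite case, the two edges leaving $I_w$ belong to $B$. The sets of finite and of periodic $B$-words, up to translation by $p\Z$, are $W_B^{\mathrm{fin}}$ and $W_B^{\mathrm{per}}$.
\end{Definition}

Let $w$ be a $B$-word and $U$ a finite dimensional representation of $S_w$. On $\bigoplus_{k\in I_w}U\otimes v_k$, put $Xv_k=v_{k+1}$ if $w_k\in\{1,x\}$ and $Yv_{k+1}=v_k$ if $w_k\in\{1,y\}$, and let $X,Y$ act by zero otherwise. Identify $u\otimes v_{k+s}$ with $su\otimes v_k$ for $s\in S_w$, and place $v_k$ at the vertex $k\bmod p$. The result is an object $M(w,U)$ of $\CS_B$. For indecomposable $U$ it is a \emph{string} module if $w$ is finite, and a \emph{band} module if $w$ is periodic.

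\begin{Theorem}[\cite{DGO}; see also {\cite[\S2.3]{HR2}}]\label{thm:DGO}
The modules $M(w,U)$, with $w\in W_B^{\mathrm{fin}}\sqcup W_B^{\mathrm{per}}$ and $U$ indecomposable, form a complete and irredundant list of the indecomposable objects of $\CS_B$. If $\Delta$ is a path, the indecomposable objects are the string modules defined in the same way by words on arbitrary intervals of $\Delta$, with $U=\C$.
\end{Theorem}

\subsection{Wild categories}
A category of modules is \emph{wild} if it receives an exact $\C$-linear functor from the finite dimensional $\C\langle x,y\rangle$-modules that preserves indecomposability and sends non-isomorphic modules to non-isomorphic ones. We use three known examples.
\begin{enumerate}[{\rm (W1)}]
\item The finite dimensional representations of a finite connected acyclic quiver that is neither Dynkin nor Euclidean. Here the functor can be chosen fully faithful \cite[Chs.~XVIII, XIX]{SS}.
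\item The finite dimensional $\C[[x_1,x_2]]$-modules \cite{Dr}.
\item The pairs $U\subseteq V$ of finite dimensional $\C[x]/(x^7)$-modules, a morphism being a module map $V\to V'$ that sends $U$ into $U'$. See \cite{Si} and \cite[Prop.~3]{RS}.
\end{enumerate}

\section{The chamber graph}\label{sec:graph}

\subsection{The lattice category}
Fix $A=A(t)$. As in \cite{DGO,BBF}, we replace $A$ by a category. Let $O=R_\Fm$, with maximal ideal $\Fn$ and total ring of fractions $K$. For $a,b\in\Z^n$, let $R$ act on $A_{b-a}$ by $r\cdot x=x\si^a(r)=\si^b(r)x$, and put
\[
\CP(a,b)=O\otimes_RA_{b-a},\qquad \CC(a,b)=\CP(a,b)/\Fn\CP(a,b)=A_{b-a}/A_{b-a}\Fm_a.
\]
Multiplication makes $\CP$ an $O$-linear category and $\CC$ a $\C$-linear category, both with object set $\Z^n$. We have $\CP(a,a)=O$, and $*$ is a linear anti-automorphism of both categories. An object of $A\Wmod$ is the same as a $\C$-linear functor to vector spaces from the category $\Lambda$ with object set $\om$ and
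\[
\Lambda(\Fm_a,\Fm_b)=\bigoplus_{h\in H}\CC(a,b+h).
\]

We regard $\Z^n$ as a graph, with an edge $e$ between $a$ and $a+\be_i$ having the \emph{label} $t_e=\si^{-a}(t_i)\in O$. The value $\tau(e)=t_e\bmod\Fn$ is $H$-invariant, so it is defined on the \emph{orbit graph} $\Z^n/H$. The generators $X_i$ and $Y_i$ give morphisms along the edges in the two directions. Thus every walk $\ga$ in $\Z^n$ defines a morphism, and $\ga^*$ is the reverse walk. Both $\ga^*\ga$ and $\ga\ga^*$ equal the product $t_\ga$ of the labels along $\ga$.

\begin{Lemma}\label{lem:walks}
\begin{enumerate}[{\rm (a)}]
\item The module $\CP(a,b)$ embeds in a free $K$-module of rank one, of which every walk from $a$ to $b$ is a basis. If $\ga=c\delta$ for two such walks, then $c^2=t_\ga/t_\delta$.
\item The module $\CP(a,b)$ is generated by the finitely many reduced walks, and $\CC(a,b)\neq0$.
\item A straight walk generates the module containing it, and so does a walk all of whose steps are $\be_i$ or $-\be_j$, for fixed $i\ne j$. Such walks are nonzero in $\CC$.
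\end{enumerate}
\end{Lemma}

\begin{proof}
The labels act injectively on $\CP(a,b)$, and all walks become isomorphisms when the labels are inverted. Also $t_\ga=\ga^*\ga=c^2\delta^*\delta=c^2t_\delta$. This proves (a). Part (b) follows from Lemma \ref{lem:reduced} and Nakayama's lemma. In (c), all reduced monomials of the given degree are equal, because $X_iY_j=Y_jX_i$.
\end{proof}

\subsection{Chambers}

\begin{Definition}
An edge $e$ is a \emph{break} if $t_e\in\Fn$. The \emph{chambers} are the connected components of $\Z^n$ after the breaks are deleted. Let $J$ be the ideal of $\CC$ spanned by the walks that cross a break.
\end{Definition}

Thus $J^k$ is spanned by the walks that cross breaks at least $k$ times.

\begin{Lemma}\label{lem:radical}
\begin{enumerate}[{\rm (a)}]
\item If $a,b$ lie in the same chamber, then $\CC(a,b)$ is spanned by any walk without breaks, such a walk is invertible, and $J(a,b)=0$. Otherwise $J(a,b)=\CC(a,b)$.
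\item The two ends of a break lie in different chambers.
\item For fixed $a,b$ we have $J^k(a,b)=0$ for large $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A walk $\ga$ without breaks is invertible because $t_\ga$ is a unit. Conversely, if $\ga$ is invertible in $\CC$, then so is $\ga^*\ga=t_\ga$, and $\ga$ has no breaks. If $a,b$ lie in the same chamber, then $\CC(a,b)\simeq\CC(a,a)=\C$, and all of its nonzero elements are invertible. This gives (a). Part (b) follows because an edge is nonzero in $\CC$.

If a walk $\ga$ is nonzero in $\CC(a,b)$, then it is a unit times a reduced walk $\delta$, so $t_\ga O=t_\delta O$. If $\ga$ crosses $k$ breaks, then $t_\delta\in\Fn^k$. There are finitely many $\delta$, so Krull's intersection theorem bounds $k$.
\end{proof}

\begin{Definition}
The \emph{chamber graph} $G$ has the chambers as its vertices. The number of edges between $F$ and $F'$ is $\dim(J/J^2)(a,b)$, where $a\in F$ and $b\in F'$.
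\end{Definition}

This number does not depend on $a,b$, and it is symmetric because $*$ preserves $J$. The space $J/J^2$ is spanned by walks with exactly one break. So we can represent the edges of $G$ by breaks which, traversed in either direction and completed by walks inside chambers, give bases of the spaces $(J/J^2)(a,b)$. We call the chosen breaks \emph{arrows}. By Lemma \ref{lem:radical}(c),
\begin{equation}\label{eq:arrows}
\CC(a,b)\text{ is spanned by walks all of whose breaks are arrows.}
\end{equation}
In particular $G$ is connected. It has no loops. A multiple edge counts as a cycle.

\begin{Remark}
If $O$ is a discrete valuation ring, give each edge the valuation of its label as its length. By Lemma \ref{lem:walks}(a), the walks that are nonzero in $\CC$ are the shortest ones. Two chambers are then joined in $G$, by a single edge, exactly when no shortest walk between them passes through a third chamber.
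\end{Remark}

The group $H$ permutes the chambers. Let $H_F$ be the stabilizer of $F$. For $a\in F$, put $\Ga_F=\bigoplus_{h\in H_F}\CC(a,a+h)\subseteq\Lambda(\Fm_a,\Fm_a)$. By Lemma \ref{lem:radical}(a), this algebra has a basis of units $\theta_h$, with
\[
\theta_h\theta_{h'}=\kappa_F(h,h')\,\theta_{h'}\theta_h
\]
for an alternating bicharacter $\kappa_F$ of $H_F$.

\begin{Definition}
The orbit $\om$ is \emph{rational} for $A$ if all values of all $\kappa_F$ are roots of unity.
\end{Definition}

\begin{Lemma}\label{lem:rational}
The orbit is rational in each of the following cases: $H$ is cyclic; $H$ acts on $R$ through a finite group; $n=2$ and there is a break.
\end{Lemma}

\begin{proof}
The first case is clear. In the second, the labels are invariant under a subgroup $H_0\subseteq H$ of finite index. For $h,h'\in H_F\cap H_0$, the walks representing $\theta_h\theta_{h'}$ and $\theta_{h'}\theta_h$ have the same product of labels. So $\kappa_F(h,h')^2=1$ by Lemma \ref{lem:walks}(a).

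Let $n=2$, and suppose that $H_F$ is not cyclic. Then it contains a positive multiple $h$ of $\be_1-\be_2$. Let $a\in F$. Any given edge lies on a walk with steps $\be_1$ and $-\be_2$ from $a-lh$ to $a+lh$, for large $l$. This walk is nonzero in $\CC$ and has both ends in $F$, so it crosses no break. Hence there are no breaks.
\end{proof}

\subsection{Branching trees do not occur}

\begin{Proposition}\label{prop:tree}
If $G$ is a tree, then it is a path.
\end{Proposition}

\begin{proof}
Write $\pi(a)$ for the chamber of $a$. A walk that leaves a chamber and returns to it is zero in $\CC$. So by \eqref{eq:arrows}, $\CC(a,b)$ is spanned by a walk following the geodesic of $G$ from $\pi(a)$ to $\pi(b)$. This has two consequences. Each $\CP(a,b)$ is cyclic, and
\begin{equation}\label{eq:between}
\text{if a composite $a\to b\to c$ is nonzero in $\CC$, then $\pi(b)$ lies between $\pi(a)$ and $\pi(c)$.}
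\end{equation}
We may assume that there is a break, say in direction $\be_i$. Let $L=\{a_k=a_0+k\be_i\}_{k\in\Z}$ be any line in this direction. By Lemma \ref{lem:walks}(c) and \eqref{eq:between}, the vertices $\pi(a_k)$ move monotonically along a path in $G$. Let $[L]$ be this path, that is, the union of the geodesics between the $\pi(a_k)$. It has more than one vertex exactly when $L$ contains a break.

We claim that if $L'=L+\be_j$ with $j\neq i$, and one of $L,L'$ contains a break, then $[L]=[L']$. Granting this, all lines in direction $\be_i$ have the same path $[L]$. It then contains every chamber, and the proposition follows.

Put $a_k'=a_k+\be_j$. Let $x_k:a_k\to a'_k$ be the morphism along the connecting edge, and let $s_k=\si^{-a_k}(t_j)$ be its label. The ideal $I=\sum_ks_kR$ is finitely generated and $\si_i$-stable. Hence there is an $N$ such that any $N$ consecutive $s_k$ generate $I$.

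For $k<m$, let $u:a_k\to a_m$ and $u':a_k'\to a_m'$ be the straight walks. The relation $X_iY_j=Y_jX_i$ gives $ux_k^*=x_m^*u'$. Composing with $x_m$ on the left and $x_k$ on the right, we get
\begin{equation}\label{eq:ladder}
s_k\cdot x_mu=s_m\cdot u'x_k.
\end{equation}
The reduced walks from $a_k$ to $a'_m$ are the walks $\ga_l$, $k\le l\le m$, where $\ga_l$ crosses from $L$ to $L'$ by $x_l$. Applying \eqref{eq:ladder} to all pairs of indices shows that $\ga_l\mapsto s_l$ defines an isomorphism
\[
\CP(a_k,a_m')\simeq\sum_{l=k}^ms_lO.
\]
The left side is cyclic, so $IO$ is principal. Since $O$ is local, any $N$ consecutive $s_l$ include a generator of $IO$.

We can therefore choose $k$ arbitrarily negative and $m$ arbitrarily positive with $s_kO=s_mO=IO$, and with the given break between the levels $k$ and $m$. Then both $u'x_k$ and $x_mu$ generate $\CP(a_k,a'_m)$, so they are nonzero in $\CC$. So is $ux_k^*=x_m^*u'$, by Lemma \ref{lem:walks}(c). Consider the quadrilateral
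\[
P=\pi(a_k),\qquad Q=\pi(a_m),\qquad Q'=\pi(a'_m),\qquad P'=\pi(a'_k).
\]
By \eqref{eq:between}, each corner lies between its two neighbors. For the distance $d$ in $G$ this gives
\[
d(P,Q)+d(Q,Q')=d(P,P')+d(P',Q'),\qquad d(P',P)+d(P,Q)=d(P',Q')+d(Q',Q).
\]
Hence $d(P,Q)=d(P',Q')$ and $d(P,P')=d(Q,Q')$. The first number is positive, because of the break. If the second were positive too, the four sides would form a closed walk in $G$ without backtracking, which is impossible in a tree. Thus $P=P'$ and $Q=Q'$. Letting $k\to-\infty$ and $m\to\infty$ proves the claim.
\end{proof}

\section{Representation type of the category of weight modules}\label{sec:type}

\begin{Definition}
The orbit $\om$ is \emph{narrow} for $A$ if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $H$ acts freely on the set of chambers, and every vertex of $G$ has valence at most two;
\item there are no breaks, and $H\simeq\Z$.
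\end{enumerate}
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $A=A(t)$ be a TGWA of any rank.
\begin{enumerate}[{\rm (a)}]
\item If $\om$ is narrow, then the orbit graph contains a path or a cycle $\Delta$ such that the restriction functor $A\Wmod\to\CS(\Delta,\tau)$ is fully faithful. It is an equivalence unless $G$ is a cycle. In that case its image is defined by the relations of Lemma \ref{lem:generating}. The indecomposable objects of $A\wmod$ are therefore the string and band modules of Theorem \ref{thm:DGO} that lie in this image.
\item If $\om$ is not narrow and is rational, then $A\wmod$ is wild.
\item If $\om$ is not narrow and there is a break, then $A\Wmod$ is wild.
\end{enumerate}
\end{Theorem}

The only case not listed is that of an irrational orbit without breaks. There the weight modules are the modules over the quantum torus $\Ga_F$, and taking determinants shows that $A\wmod=0$.

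\subsection{The tame case}
Let $D$ be an $H$-stable subgraph of $\Z^n$ that is a path or a cycle. We call $D$ \emph{generating} if it meets every chamber and $\CC(a,b)$ is spanned by walks in $D$ for all $a,b\in D$. Put $\Delta=D/H$. This is again a path or a cycle. If $D$ is a cycle, then $H=0$.

\begin{Lemma}\label{lem:generating}
If $D$ is generating, then restriction $A\Wmod\to\CS(\Delta,\tau)$ is fully faithful. If $D$ is a path, it is an equivalence. If $D$ is a cycle, its image consists of the objects satisfying the following relations.
\begin{enumerate}[{\rm (1)}]
\item A walk from $a$ to $a$ going once around $D$, with value $f\in\CP(a,a)=O$, acts as the scalar $f\bmod\Fn$.
\item If $\alpha,\beta$ are the two arcs of $D$ from $a$ to $b\neq a$, and $\alpha=c\beta$ with $c\in O$, then $\alpha$ acts as $(c\bmod\Fn)\beta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathcal D$ be the $\C$-linear category generated by the edges of $D$ in both directions, with the relations $e^*e=\tau(e)$ and $ee^*=\tau(e)$. The functor $\mathcal D\to\CC$ is full and essentially surjective, and so is the induced functor from $\mathcal D/H$ to $\Lambda$. Hence restriction is fully faithful, and its image consists of the objects annihilated by the kernel.

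The spaces $\mathcal D(a,b)$ are spanned by walks without backtracking. If $D$ is a path, there is only one such walk. Since $\CC(a,b)\ne0$, the kernel is then zero.

If $D$ is a cycle, relations (1) and (2) hold in $\CC$. Modulo (1), $\mathcal D(a,a)$ is spanned by the identity, and $\mathcal D(a,b)$ is spanned by $\alpha,\beta$ for $b\ne a$. By Nakayama's lemma $\CP(a,b)=O\alpha+O\beta$. If this module is not cyclic, then $\alpha,\beta$ are independent in $\CC$. If it is cyclic, one of $\alpha,\beta$ generates it, and (2) reduces the dimension to at most one. So there are no further relations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
In case (ii), let $h$ generate $H$, and let $D$ be the union of the $H$-translates of a reduced walk from $0$ to $h$. It is a generating path by Lemma \ref{lem:radical}(a).

In case (i), $G$ is a path or a cycle. Since $H$ is torsion-free and acts freely on chambers, it also acts freely on unordered pairs of chambers. So the arrows can be chosen $H$-equivariantly. At most two arrows end in each chamber. Where there are two, join their ends by a self-avoiding walk without breaks, again $H$-equivariantly. Let $D$ be the union of these walks and the arrows, or a single point if $G$ is a point. Then $D$ is a path if $G$ is a path, and a cycle if $G$ is a cycle. It is generating by \eqref{eq:arrows} and Lemma \ref{lem:radical}(a). Now apply Lemma \ref{lem:generating}.
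\end{proof}

\subsection{The wild case}
Choose one chamber $F$ from each $H$-orbit, and one point in it. The full subcategory $\Lambda_0\subseteq\Lambda$ on the corresponding weights is equivalent to $\Lambda$. The ideal $J$ induces an ideal of $\Lambda_0$, and $\Lambda_0=\Ga\oplus J$ with $\Ga=\bigoplus_F\Ga_F$. Let $N$ be the $\Ga$-bimodule $J/J^2$. By a \emph{triple} we mean two $\Ga$-modules $V,W$ with a surjective $\Ga$-linear map $\varphi:N\otimes_\Ga V\to W$. The following is the usual construction for algebras with radical square zero.

\begin{Lemma}\label{lem:triples}
Let $J$ act on $V\oplus W$ through $N$, by $\varphi$ on $V$ and by zero on $W$. This defines an exact functor from triples to $A\Wmod$ that preserves indecomposability and sends non-isomorphic triples to non-isomorphic modules.
\end{Lemma}

\begin{proof}
For $M=V\oplus W$ we have $JM=W$ and $M/JM=V$, so the triple is recovered from $M$. An endomorphism of $M$ induces one of the triple. The kernel of this map consists of maps from $V$ to $W$, so its square is zero. Hence $M$ has a nontrivial idempotent endomorphism only if the triple has one.
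\end{proof}

\begin{Lemma}\label{lem:induction}
Let $Z\subseteq H_F$ be a maximal subgroup on which $\kappa_F$ is trivial, and let $d$ be its rank. There is an exact, fully faithful functor $\Ind$ from finite dimensional $\C[[x_1,\dots,x_d]]$-modules to $\Ga_F$-modules. If $H_F\ne0$, then $d\ge1$. If $\om$ is rational, then $Z$ has finite index in $H_F$ and the modules $\Ind V$ are finite dimensional.
\end{Lemma}

\begin{proof}
Let $z_1,\dots,z_d$ be a basis of $Z$. The $\theta_{z_i}$ generate a Laurent polynomial ring, which we let act on $V$ by $\theta_{z_i}=1+x_i$. Induce from this ring to obtain $\Ind V=\bigoplus_{h\in H_F/Z}\theta_hV$. The only eigenvalue of $\theta_{z_i}$ on $\theta_hV$ is $\kappa_F(z_i,h)$. By maximality of $Z$, these eigenvalues are all $1$ only for $h\in Z$. So $V$ is a generalized eigenspace of $\Ind V$, and Frobenius reciprocity shows that $\Ind$ is fully faithful. Finally, $\kappa_F$ is trivial on every cyclic subgroup, and if $\kappa_F^r=1$ then $rH_F\subseteq Z$.
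\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b),(c)]
There are three ways for $\om$ not to be narrow.

\emph{Case 1: $H$ acts freely on chambers, and some vertex has valence at least three.}
By Proposition \ref{prop:tree}, $G$ contains a cycle. The map $G\to G/H$ is a covering, so $G/H$ also has a cycle and a vertex of valence at least three. Choose a finite connected subgraph $G'\subseteq G/H$ with both features.

All $\Ga_F$ equal $\C$, and $N$ has a basis indexed by the oriented edges of $G/H$. Triples that involve only $G'$ are therefore representations of a quiver with a source $V_F$ and a sink $W_F$ for each vertex $F$ of $G'$. The underlying graph of this quiver is a double cover of $G'$. A connected component $Q$ of it has a cycle and a vertex of valence at least three. So $Q$ is neither Dynkin nor Euclidean, and (W1) applies.

It remains to check that $\varphi$ is surjective for the representations in the image of the functor in (W1). Otherwise one of them would have a simple projective summand, which would be the image of a nonzero $\C\langle x,y\rangle$-module. This is impossible, because every such module has a nonsplit self-extension and the functor is exact and fully faithful. By Lemma \ref{lem:triples}, $A\wmod$ is wild.

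\emph{Case 2: there is a break, and $H_F\ne0$ for some $F$.}
The graph $G$ is connected and has more than one vertex. So there is a chosen chamber $F'$, possibly equal to $F$, such that the part of $N$ from $F$ to $F'$ is nonzero. This part is an $H$-graded $(\Ga_{F'},\Ga_F)$-bimodule with finite dimensional components. Let $N'$ be a nonzero direct summand given by one coset of $H_F+H_{F'}$. It is free as a right $\Ga_F$-module, because the $\theta_h$ are homogeneous units.

If $\om$ is not rational, put $\bar N=N'$. If $\om$ is rational, choose a subgroup $Z'\subseteq H_{F'}$ such that
\begin{itemize}
\item $\theta_z$ is central in $\Ga_{F'}$ for all $z\in Z'$;
\item $Z'\cap H_F=0$, and $Z'+H_F$ has finite index in $H_{F'}+H_F$.
\end{itemize}
For a basis $z_1,\dots,z_m$ of $Z'$, the grading shows that $N'$ is free of finite rank over $\C[\theta_{z_1}^{\pm1},\dots,\theta_{z_m}^{\pm1}]\otimes\Ga_F$. Put $\bar N=N'/\sum_i(\theta_{z_i}-1)N'$. In both cases $\bar N$ is a quotient bimodule of $N$, and a nonzero free right $\Ga_F$-module. Its rank is finite in the rational case.

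Let $U\subseteq V$ be a pair as in (W3), with $x_1$ acting as $x$ and the other $x_i$ as zero. Associate to it the triple
\[
\big(\Ind V,\ \bar N\otimes_{\Ga_F}\Ind(V/U),\ \varphi\big),
\]
where $\varphi$ is the natural surjection. This is an exact functor. A morphism between two such triples is determined by its first component, which is $\Ind f$ for a unique $f:V\to V'$. Since $\bar N$ is free and nonzero, the second component exists exactly when $U\to V'/U'$ is zero. So the functor is fully faithful. By Lemma \ref{lem:triples}, $A\Wmod$ is wild. In the rational case all weight spaces obtained are finite dimensional, so $A\wmod$ is wild.

\emph{Case 3: there are no breaks, and $H$ has rank at least two.}
This case concerns only part (b). Weight modules are $\Ga_F$-modules for the unique chamber $F$. In Lemma \ref{lem:induction} we have $d\geq 2$, so (W2) applies.
\end{proof}

\subsection{Consequences and examples}

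\begin{Corollary}\label{cor:examples}
Let $n\geq2$.
\begin{enumerate}[{\rm (a)}]
\item If all $\si_i$ have finite order, then $A(t)\wmod$ is wild for every $t$. This includes all torus orbits of \cite{HR2}.
\item If $R$ is a one-dimensional domain and there is a break, then $A(t)\Wmod$ is wild. If moreover $n=2$, then $A(t)\wmod$ is wild. This includes the cylinder orbits of \cite{H18,HR1}.
\end{enumerate}
\end{Corollary}

\begin{proof}
If $\om$ is narrow, then $H$ is cyclic: in case (i), it is torsion-free and acts freely on a path or a cycle. So finite orbits are not narrow when $n\geq2$. Together with Lemma \ref{lem:rational}, this proves (a).

For (b) we may assume that $\om$ is infinite. Each $t_i$ lies in finitely many maximal ideals, so there are finitely many breaks modulo $H$. The two reduced walks from $a+\be_j$ to $a+\be_i$ are equal, so they have the same product of labels. Thus a break with lower end $a$ forces one with lower end $a+\be_i$ or $a+\be_j$. Hence there are infinitely many breaks, and $H\ne0$. Take a walk from $0$ to some nonzero $h\in H$. Since $\om$ is infinite, some translate of this walk crosses no break. Then $h$ fixes a chamber, and $\om$ is not narrow.
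\end{proof}

\begin{Example}
Let $A$ be a GWA of rank $n$, so that $\si_j(t_i)=t_i$ for $j\ne i$, and let $H=0$. The chambers are boxes and $G$ is a product of $n$ paths. The orbit is narrow exactly when $G$ is a path or a square. For the Weyl algebra this means that breaks occur in at most two directions, in agreement with \cite{BB,BBF}.
\end{Example}

\begin{Example}
Let $R=\C[z_1,z_2]$, $\si_i(z_j)=z_j-\delta_{ij}$, $\Fm=(z_1,z_2)$, and
\[
t=\big(z_1(z_1-z_2-c),\ z_2(z_1-z_2-c-1)\big),\qquad c\in\Z.
\]
The breaks are the edges crossing the lines $a_1=\frac12$, $a_2=\frac12$ and $a_1-a_2=c+\frac12$. Any two lattice points are joined by a walk crossing each line at most once, and by Lemma \ref{lem:walks}(a) these are the walks that are nonzero in $\CC$. For $c\in\{0,-1\}$, the triangle bounded by the lines contains no lattice point. Then $G$ is a hexagon and the category is tame. For every other $c$, the triangle is a chamber with three neighbors and the category is wild.
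\end{Example}

\subsection{Tame towers}

\begin{Theorem}\label{thm:tower}
Let $\sM$ be a finitely generated tower, and let $T$ be the product of a set of generators. Suppose that $\om$ is narrow for $A(T)$, and let $D$ be generating for $A(T)$. Then $D$ is generating for every $A(t)$, $t\in\sM$. Restriction to $\Delta=D/H$ is thus fully faithful on each $A(t)\Wmod$, with image given by Lemma \ref{lem:generating}, and it takes $\otimes_R$ to the vertexwise tensor product.
\end{Theorem}

\begin{proof}
Every break for $t\in\sM$ is a break for $T$, so $D$ meets every chamber of $A(t)$. For each $a\in\Z^n$ choose a walk $\iota_a$ from a vertex of $D$ to $a$ that crosses no break for $T$, taking the trivial walk if $a\in D$. It is invertible for every $t\in \sM$.

Let $e$ be a step from $a$ to a neighbor $b$, and put $\varepsilon=\iota_b^*e\iota_a$. For every $t\in \sM$, this walk generates the $O$-module containing it. Since $D$ is generating for $T$, some walk $\delta$ in $D$ is a unit multiple of $\varepsilon$ for $T$. For general $t$, write $\delta=c_t\varepsilon$ with $c_t\in O$. By Lemma \ref{lem:walks}(a), $c_t^2=t_\delta/t_\varepsilon$, which is multiplicative in $t$. As $c_T$ is a unit, so is $c_t$ for each generator $t$, and hence for all $t\in\sM$.

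Now take any walk between vertices of $D$, and insert the unit $\iota_a\iota_a^*$ at each of its vertices $a$. The result is a product of walks $\varepsilon$ as above, hence a unit multiple of a walk in $D$. So $D$ is generating for $t$. The assertion on tensor products is immediate from the definitions.
\end{proof}

\section{Presentation of the split Grothendieck ring}\label{sec:ring}

Fix $p\ge1$ and put $K_B=\C\otimes_\Z K_0^{\mathrm{split}}(\CS_B)$. The vertexwise tensor product gives maps $K_B\otimes K_{B'}\to K_{B\cup B'}$. Let $\sM$ be a cancellative commutative monoid, and let $t\mapsto B_t\subseteq\Z/p$ satisfy $B_{tt'}=B_t\cup B_{t'}$. We obtain a ring
\[
\CK(\sM)=\bigoplus_{t\in\sM}K_{B_t}\cdot t.
\]

\begin{Lemma}\label{lem:normalize}
\begin{enumerate}[{\rm (a)}]
\item If $n=1$ and $|\om|=p$, then $\Asp(\om,\sM)\simeq\CK(\sM)$ for every tower $\sM$, where $B_t$ is the set of breaks of $t$.
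\item In Theorem \ref{thm:tower}, suppose that $A(T)$ has finitely many chambers modulo $H$. Then $\Asp(\om,\sM)$ is isomorphic to the subring of some $\CK(\sM)$ spanned by the strings and bands that lie in the image of restriction.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\C^\times$ is divisible, reduction $O^\times\to\C^\times$ extends to a homomorphism $\chi:K^\times\to\C^\times$. Fix a lift $e$ to $\Z^n$ of each edge of $\Delta$. In degree $t$, divide the backward map along this edge by $\chi(t_e)$. This makes $\tau$ take the values $0$ and $1$. It is compatible with tensor products, because $t\mapsto\chi(t_e)$ is multiplicative. This proves (a), where $\Delta=\om$.

In (b) we may take $\Delta$ finite. If it is a path, close it to a cycle by one new vertex and two new edges, put these edges in every $B_t$, and extend modules by zero. Finally, a fully faithful functor preserves indecomposability and distinguishes isomorphism classes.
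\end{proof}

The ring $\CR=K_\emptyset$ is the split Grothendieck ring of representations of $p\Z$, and it acts on every $K_B$. Let $u_\xi\in\CR$ be the class of the character with eigenvalue $\xi\in\C^\times$, and let $u$ be the class of the unipotent Jordan block of size two. By \cite[Thm.~5.8]{HR2}, $\CR=\C[\C^\times][u]$.

For a word $w$, let $\CR_w$ be the corresponding ring for the group $S_w$. Restriction $\CR\to\CR_w$ is surjective. If $w$ is finite, it is the dimension map, whose kernel is generated by $u-2$ and all $u_\xi-1$. If $w$ is periodic, then $\CR_w\simeq\CR$, and restriction sends $u$ to $u$ and $u_\xi$ to $u_{\xi^{r(w)}}$. Its kernel is then generated by the $u_\xi-1$ with $\xi^{r(w)}=1$.

\begin{Definition}
For words $v,w$, let $\langle v,w\rangle$ be the number of distinct $p\Z$-translates $w'$ of $w$ such that $I_v\subseteq I_{w'}$ and $w'_k\in\{v_k,1\}$ for every edge $k$ of $I_v$.

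Suppose that $v$ has no letter $1$ on edges in $B$. Let $v_B$ be the $B$-word obtained by replacing the letters outside $B$ by $1$, and then extending in both directions by letters $1$ until an edge in $B$ is reached.
\end{Definition}

For such $v$ and any $B$-word $w$, we have $\langle v,w\rangle=\langle v_B,w\rangle$. Also $(v_{B''})_B=v_B$ whenever $B\subseteq B''$ and $v_{B''}$ is defined.

\begin{Definition}
For $w\in W_B^{\mathrm{per}}$, put $b_w=[M(w,\C)]$. Define $E_w\in K_B$, for $w\in W_B^{\mathrm{fin}}$, by the equations
\[
[M(w,\C)]=\sum_{v\in W_B^{\mathrm{fin}}}\langle v,w\rangle E_v.
\]
These sums are finite, and the system is unitriangular with respect to length. We write $E^t_w$ and $b^t_w$ for these elements in degree $t$ of $\CK(\sM)$.
\end{Definition}

A \emph{test word} is a word with letters in $\{x,y\}$. A test word $v$ defines a quiver of type $A$ or $\tilde A$ on $I_v/S_v$, with an arrow $k\to k+1$ if $v_k=x$ and an arrow $k+1\to k$ if $v_k=y$. An object $V$ of $\CS_B$ gives a representation $v^*V$ of this quiver, the arrows acting by $X$ and $Y$ respectively. Call a representation a \emph{local system} if all arrows act invertibly. A local system is the same as a representation of $S_v$. Let $\rho_v(V)\in\CR_v$ be the class of the largest direct summand of $v^*V$ that is a local system. For finite $v$, this is the rank function of \cite{Ki}.

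\begin{Lemma}\label{lem:marks}
\begin{enumerate}[{\rm (a)}]
\item We have $\rho_v(V\oplus V')=\rho_v(V)+\rho_v(V')$ and $\rho_v(V\otimes V')=\rho_v(V)\rho_v(V')$.
\item We have $\rho_v(M(w,U))=\langle v,w\rangle[\Res_{S_v}U]$ and $\rho_v(E_w)=\delta_{v_B,w}$. If $v$ is periodic, then $\langle v,w\rangle=\delta_{v_B,w}$, and $v_B=w$ implies $S_v\subseteq S_w$.
\item The map $(\rho_v)_v:K_B\to\prod_v\CR_v$ is injective.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The functor $v^*$ respects sums and tensor products, and a product of local systems is a local system. It remains to see that an indecomposable representation $M$ which is not a local system, tensored with any $M'$, has no local system as a summand. In type $A$ this holds because $M$ vanishes at some vertex. In type $\tilde A$, $M$ is a string, that is, the push-forward of an interval representation of the universal cover. By the projection formula, $M\otimes M'$ is the push-forward of a representation of a finite interval. Hence it is a sum of strings.

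(b) The pull-back of $M(w,U)$ to $I_v$ is a direct sum over the translates $w'$ of $w$. The summand for $w'$ has $U$ at each point of $I_v\cap I_{w'}$, and the arrow on an edge $k$ of this intersection is nonzero exactly when $w'_k\in\{v_k,1\}$. The translates counted by $\langle v,w\rangle$ give local systems. The others give sums of representations on proper finite intervals, since a mismatch between two periodic words recurs periodically. If $v$ is periodic, the only translate that can be counted is $v_B$, which is $S_v$-invariant. This proves the statements on $M(w,U)$. The numbers $\delta_{v_B,w}$ solve the triangular system defining the $\rho_v(E_w)$, because $\langle v,w\rangle=\langle v_B,w\rangle$.

(c) For a $B$-word $w$, let $\hat w$ be the test word obtained by changing every $1$ to $x$. Then $\hat w_B=w$ and $S_{\hat w}=S_w$. By Theorem \ref{thm:DGO},
\[
K_B=\bigoplus_{w\in W_B^{\mathrm{per}}}\CR_w\ \oplus\bigoplus_{w\in W_B^{\mathrm{fin}}}\C E_w.
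\]
By (b), the maps $\rho_{\hat w}$ for periodic $w$ read off the components in the first sum. Once these are subtracted, the maps $\rho_{\hat w}$ for finite $w$ read off the others.
\end{proof}

\begin{Theorem}\label{thm:ring}
The ring $\CK(\sM)$ is the commutative $\CR$-algebra, not assumed unital, with generators $E_w^t$ $(w\in W_{B_t}^{\mathrm{fin}})$ and $b_w^t$ $(w\in W_{B_t}^{\mathrm{per}})$, for $t\in\sM$, and the following relations. We write $B=B_t$, $B'=B_{t'}$, $B''=B\cup B'$, and $v$ runs over $W_{B''}^{\mathrm{fin}}$.
\begin{enumerate}[{\rm (i)}]
\item $uE_w^t=2E^t_w$, and $u_\xi E_w^t=E_w^t$ for all $\xi$.
\item $u_\xi b^t_w=b^t_w$ if $\xi^{r(w)}=1$.
\item $\displaystyle E_w^tE_{w'}^{t'}=\sum_{v_B=w,\ v_{B'}=w'}E_v^{tt'}$.
\item $\displaystyle E_w^t\,b_{w'}^{t'}=\sum_{v_B=w}\langle v,w'\rangle E_v^{tt'}$.
\item With $P=\{z\in W_{B''}^{\mathrm{per}}\mid z_B=w,\ z_{B'}=w'\}$,
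\[
b_w^t\,b_{w'}^{t'}=\sum_{z\in P}b_z^{tt'}+\sum_v\Big(\langle v,w\rangle\langle v,w'\rangle-\sum_{z\in P}\langle v,z\rangle\Big)E_v^{tt'}.
\]
\end{enumerate}
All these sums have finitely many nonzero terms. If $B_1=\emptyset$, the unique generator of degree $1$ is the identity. Moreover, the maps $\rho_v$ embed $\CK(\sM)$ into the monoid algebra of $\sM$ over $\prod_v\CR_v$, the product running over all test words. In particular $\CK(\sM)$ is reduced.
\end{Theorem}

\begin{proof}
The embedding is Lemma \ref{lem:marks}(a),(c). Each $\CR_v$ is reduced, and so is the algebra of a cancellative commutative monoid over a reduced $\C$-algebra.

For $[U]\in\CR$ we have $\rho_v([U])=[\Res_{S_v}U]$. So Lemma \ref{lem:marks} gives $[U]E_w=(\dim U)E_w$ and $[U]b_w=[M(w,\Res_{S_w}U)]$. Thus $\CK(\sM)$ is the direct sum of the cyclic $\CR$-modules generated by the $E_w^t$ and $b_w^t$. Their annihilators are the kernels of the maps $\CR\to\CR_w$, which are the ideals given by (i) and (ii).

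Each product of two generators is an element of $K_{B''}$. It is therefore a finite combination $\sum_z\lambda_zb_z+\sum_v\mu_vE_v$ with $\lambda_z\in\CR_z$ and $\mu_v\in\C$. By Lemma \ref{lem:marks}(b), its coefficients are
\[
\lambda_z=\rho_{\hat z}(\text{product}),\qquad \mu_v=\rho_{\hat v}(\text{product})-\sum_z(\dim\lambda_z)\langle v,z\rangle.
\]
The three kinds of products have the following values.
\[
\begin{array}{c|ccc}
&E_wE_{w'}&E_wb_{w'}&b_wb_{w'}\\ \hline
\rho_{\hat z}&0&0&\delta_{z_B,w}\,\delta_{z_{B'},w'}\\
\rho_{\hat v}&\delta_{v_B,w}\,\delta_{v_{B'},w'}&\delta_{v_B,w}\langle v,w'\rangle&\langle v,w\rangle\langle v,w'\rangle
\end{array}
\]
This proves (iii)--(v), including the finiteness of the sums.

Finally, by (iii)--(v), the algebra defined by the presentation is spanned over $\CR$ by its generators. By (i) and (ii), its natural surjection onto $\CK(\sM)$ is injective.
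\end{proof}

\begin{Corollary}
For $n=1$, a finite orbit and any tower $\sM$, Theorem \ref{thm:ring} is a presentation of $\Asp(\om,\sM)$. In any rank, the ring $\Asp(\om,\sM)$ of a tower as in Lemma \ref{lem:normalize}(b) is reduced, its structure constants are determined by Theorem \ref{thm:ring}, and the modules in each $A(t)\wmod$ are determined up to isomorphism by the invariants $\rho_v$.
\end{Corollary}

\begin{Remark}
The $E_w^t$ span the ideal $\mathscr I(\om,\sM)$ of \cite{HR2}. Setting them equal to zero presents the quotient for every $\sM$, and for a single break this recovers \cite[Thm.~5.12]{HR2}. If $B=B'$, then (iii) says that the $E_w$ are orthogonal idempotents in $K_B$. These are the idempotents found by Herschend \cite{He} for string algebras. Relations (iii)--(v) describe how they interact when the set of breaks varies.
\end{Remark}

\section{Tensor products on the cylinder}\label{sec:cylinder}

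Let $r,s$ be coprime positive integers. Take $R=\C[z]$, $\si_1(z)=z-s$, $\si_2(z)=z+r$ and $\Fm=(z)$. Then $H=\Z(r,s)$, and we identify $\om$ with the set $\Z$ of eigenvalues of $z$. This is the cylinder orbit of \cite{HR1}. Put $f(z)=z(z+1)$ and
\[
t=\Big(\prod_{i=0}^{s-1}f(z+i),\ \prod_{i=1}^{r}f(z-i)\Big).
\]
Let $\Rep F_2$ be the category of finite dimensional representations of the free group on $g_+,g_-$.

\begin{Theorem}\label{thm:cylinder}
The tuple $t$ is consistent. There are exact, fully faithful functors $\Phi_k:\Rep F_2\to A(t^k)\wmod$, for $k\ge1$, such that
\[
\Phi_k(V)\otimes_R\Phi_l(W)\simeq\Phi_{k+l}(V\otimes W).
\]
Hence, if $t\in\sM$, then $\Asp(\om,\sM)$ contains $\bigoplus_{k\geq1}\C\otimes K_0^{\mathrm{split}}(\Rep F_2)\,t^k$ as a subring spanned by classes of indecomposable modules.
\end{Theorem}

\begin{proof}
Let $U_k$ be the rank one GWA over $\C[z]$ with generators $x,y$, where $xz=(z-1)x$ and $yx=f(z)^k$. Choose integers $\alpha,\beta$ with $r\alpha+s\beta=1$, and adjoin a central unit $\zeta$. The elements
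\[
X_1=x^s\zeta^\alpha,\qquad Y_1=y^s\zeta^{-\alpha},\qquad X_2=y^r\zeta^\beta,\qquad Y_2=x^r\zeta^{-\beta}
\]
satisfy the relations for $t^k$. Since $U_k[\zeta^{\pm1}]$ is a domain containing $\C[z]$, the tuple $t^k$ is consistent and we get a homomorphism $A(t^k)\to U_k[\zeta^{\pm1}]$.

Let $P_k$ be the $U_k$-module with basis $v_j$, $j\in\Z$, where $zv_j=jv_j$ and
\[
xv_j=\begin{cases}v_{j+1},&j\ge0,\\ f(j)^kv_{j+1},&j<0,\end{cases}\qquad
yv_j=\begin{cases}v_{j-1},&j\le0,\\ f(j-1)^kv_{j-1},&j>0.\end{cases}
\]
We have $xv_{-1}=yv_1=0$. So $P_k$ has quotients $P_k^+$ and $P_k^-$, supported on $j\ge0$ and $j\le0$ respectively. For $V\in\Rep F_2$, let $\zeta$ act on $V\otimes P_k^\pm$ by $g_\pm$. Define $\Phi_k(V)$ to be the subspace of $(V\otimes P_k^+)\oplus(V\otimes P_k^-)$ where the two components of weight $0$ agree. It is an $A(t^k)$-submodule, because the images of $X_i$ and $Y_i$ have no component of weight $0$.

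As a vector space $\Phi_k(V)=V\otimes P_k$. The generators act by the formulas above, with $\zeta=g_+$ if the target weight is positive and $\zeta=g_-$ if it is negative. Exactness and the tensor product formula follow at once.

A morphism $\Phi_k(V)\to\Phi_k(W)$ is a family of linear maps $\phi_j:V\to W$. For $j\geq0$, commutation with $X_1$ and $Y_2$ gives
\[
\phi_{j+s}=g_+^\alpha\phi_jg_+^{-\alpha},\qquad \phi_{j+r}=g_+^{-\beta}\phi_jg_+^{\beta}.
\]
Computing $\phi_{rs}$ in two ways shows that $\phi_0$ commutes with $g_+^{r\alpha+s\beta}=g_+$. Hence $\phi_j=\phi_0$ for $j\in r\N+s\N$. Every $j\geq0$ enters this set after adding a multiple of $s$, so $\phi_j=\phi_0$ for all $j\ge0$. In the same way, $Y_1$ and $X_2$ show that $\phi_0$ commutes with $g_-$ and that $\phi_j=\phi_0$ for $j\le0$. Thus $\Phi_k$ is fully faithful.
\end{proof}

\begin{Remark}
The multiplication table of the split Grothendieck ring of the cylinder therefore contains the tensor product multiplicities of every group with two generators. It also contains those of every linear algebraic group with a dense subgroup on two generators, such as $SL_N(\C)$ for all $N$.
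\end{Remark}

\end{document}
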